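\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The complexity of PAM]{The complexity of the parabolic Anderson model with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

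\begin{abstract}
We study the work needed to compute the Skorokhod solution of the one-dimensional parabolic Anderson model, started from a flat or a Dirac delta initial condition and driven by a fractional Brownian sheet with Hurst parameters $H,H_*\ge\frac12$ in time and space. Put
\[
\beta=\tfrac16(8H+4H_*-5).
\]
No algorithm that reads $N$ linear functionals of the noise, even adaptively and at random, has root mean square error below $cN^{-\beta}$. We construct an algorithm with positive output whose error after $N$ operations is $O(N^{-(\beta\wedge\frac12)}\log^5N)$. The two bounds match, up to the logarithm, in the whole singular regime $2H+H_*\le2$. For noise coloured in time, this replaces the exponential cost of the random walk Feynman-Kac scheme by the optimal polynomial cost. Except for space-time white noise, the order of convergence exceeds the H\"older exponent of the solution.
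\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model (PAM) describes diffusion in a random potential. Its solution is the partition function of a continuum directed polymer. This paper is about the cost of computing that solution. The equation is
\begin{align}\label{pam}\tag{PAM}
\frac{\partial}{\partial t}u=\frac12\Delta u+u\diamond\dot W,\qquad t>0,\ x\in\bR,
\end{align}
where $W$ is a fractional Brownian sheet with Hurst parameters $H\in[\frac12,1)$ in time and $H_*\in[\frac12,1)$ in space. The Wick product $\diamond$ means that the stochastic integral is that of Skorokhod.

For $H=\frac12$ the equation is Markovian. It can be advanced step by step, by finite differences \cite{Gy} or by positivity-preserving splitting \cite{BCU}. For $H>\frac12$ the Wick product ties the present to the whole past, and such a recursion is not available. Methods based on the chaos expansion (cf.\ \cite{Luo}) apply, but the number of coefficients grows combinatorially and positivity is lost.

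Xia and Zheng \cite{XZ} recently found a positive approximation for all $H,H_*\ge\frac12$. They replace the Brownian motion in the Wick renormalised Feynman-Kac formula by a random walk with time step $h$, and prove an error bound of order $h^{\frac12[(2H+H_*-1)\wedge1]-\epsilon}$. This order agrees with the H\"older regularity of $u$ in time, which suggests that it is optimal. Their approximation is a sum over $2^{\lfloor t/h\rfloor}$ paths, so its cost is exponential. They also observe that sampling the paths fails when $2H+H_*\le2$, because the Wick correction, and with it the variance, diverges. We call this range the \emph{singular regime}. Two questions remain.
\begin{itemize}
\item Can the solution be computed, with positive output, at polynomial cost?
\item What is the best accuracy for a given cost, and is it set by the H\"older regularity?
\end{itemize}
We answer the first question for all $H,H_*\ge\frac12$, and the second throughout the singular regime.

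The proof has three parts. First, adding an independent imaginary copy of the noise turns Wick products into ordinary products. The sum over paths then becomes a product of transfer matrices, and only the imaginary noise has to be sampled. The resulting variance involves two \emph{independent} paths, and stays bounded. Second, the H\"older barrier comes from the ends of the path alone. One explicit Gaussian factor removes it, and what remains is governed by the second Wiener chaos. Third, the second chaos is spread over so many directions that no choice of measurements can capture it.

\subsection{Complex Feynman-Kac approximation}\label{ss_main}

We regard $W$ as an isonormal process on a Hilbert space $\kH$, recalled in Subsection \ref{ss_complex}. A \emph{measurement} is the evaluation of $W(\varphi)$ for some $\varphi\in\kH$. An \emph{algorithm} may use random numbers independent of $W$, and may choose each $\varphi$ in the light of earlier results. It returns a measurable function $\hat u$ of what it has seen. To avoid questions about null sets, the $\varphi$'s range over a countable subset of $\kH$, which is arbitrary.

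We use the real-number model of cost (cf.\ \cite{TWW}). One unit is charged for a measurement, an arithmetic operation, a comparison, an evaluation of $\exp$, $\sin$ or $\cos$, or a standard normal sample. Deterministic coefficients, which do not depend on $W$, are tabulated in advance and are not charged.

\begin{theorem}\label{thm_main}
Let $H,H_*\in[\frac12,1)$, $t>0$ and $x\in\bR$. Let $u$ solve \eqref{pam} with $u(0,\cdot)\equiv1$ or $u(0,\cdot)=\delta_0$, and put $\beta=\frac16(8H+4H_*-5)$. There are constants $c,C>0$, depending on $H,H_*,t,x$, with the following properties.
\begin{enumerate}
\item[(i)] Every algorithm that makes at most $N\ge1$ measurements satisfies
\[
\|\hat u-u(t,x)\|_{L^2(\Omega)}\ge cN^{-\beta}.
\]
\item[(ii)] For every $N\ge C$, there is an explicit algorithm of cost at most $N$, with non-adaptive measurements and strictly positive output, such that
\[
\|\hat u-u(t,x)\|_{L^2(\Omega)}\le CN^{-(\beta\wedge\frac12)}(\log N)^5.
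\]
\end{enumerate}
In particular, if $2H+H_*\le2$, then the least cost of accuracy $\varepsilon$ is
\[
\varepsilon^{-6/(8H+4H_*-5)},
\]
up to a power of $\log(1/\varepsilon)$. If $2H+H_*>2$, it is at most $\varepsilon^{-2}$, up to such a power.
\end{theorem}

For example, take $H=\frac34$ and $H_*=\frac12$. The bound of \cite{XZ} calls for about $\exp(\varepsilon^{-2})$ paths, whereas the least cost is about $\varepsilon^{-2}$. In the singular regime, computing the solution is hardly more expensive than reading the data that any method must read.

We now describe the approximation behind (ii). Change variables by $(s,y)\mapsto((t-s)/t,(y-x)/\sqrt t)$. This multiplies the covariance of the noise by a constant. The paths in the Feynman-Kac formula then start at the origin and run for one unit of time. Let $p_s$ be the heat kernel, and let $\bE^B$ denote expectation for a standard Brownian motion $B$. Put $x_0=-x/\sqrt t$ and
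\[
\sE[\,\cdot\,]=\bE^B[\,\cdot\,]\quad\text{(flat case)},\qquad
\sE[\,\cdot\,]=p_1(x_0)\,\bE^B[\,\cdot\,|B_1=x_0]\quad\text{(delta case)}.
\]
From now on $u$ stands for $u(t,x)$ in the flat case, and for $\sqrt t\,u(t,x)$ in the delta case.

For $n\ge1$, let $h=4^{-n}$. For $0\le j<4^n$, let $I_j=[jh,(j+1)h)$, with midpoint $m_j$. Define
\begin{gather*}
\phi^y_{n,j}(s,z)=\1_{I_j}(s)\,p_h(z-y),\qquad Y_n=\sum_j\phi_{n,j}^{B_{m_j}},\\
d_n(s,z)=\1_{[0,1)}(s)p_s(z)-\sum_j\1_{I_j}(s)p_{m_j+h}(z).
\end{gather*}
Thus $Y_n$ approximates the occupation measure of the path, and $d_n$ is the error in its mean under $\bE^B$. The correction is $g_n=d_n$ in the flat case, and
\[
g_n(s,z)=\1_{\{s<\frac12\}}d_n(s,z)+\1_{\{s>\frac12\}}d_n(1-s,x_0-z)
\]
in the delta case. Let $W'$ be an independent copy of $W$, and put $Z=W+\ii W'$. With $\cE(f)=\exp(W(f)-\frac12\|f\|_\kH^2)$, set
\begin{align}\label{def_un}
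u_n=\sE\big[\cE(g_n+Y_n)\big],\qquad \cU_n=e^{Z(g_n)}\,\sE\big[e^{Z(Y_n)}\big].
\end{align}
Then $u_n>0$ and $u_n=\bE[\cU_n|W]$. The variable $\cU_n$ has no Wick correction, so it can be computed by a recursion in time.

\begin{theorem}\label{thm_rate}
For both initial conditions and every $p\ge2$, there is a constant $C$ such that, with $h=4^{-n}$,
\[
\|u_n-u\|_{L^p(\Omega)}\le Cn^2\,h^{(2H+H_*-\frac54)\wedge\frac34}.
\]
\end{theorem}

This order is strictly higher than that of \cite{XZ} unless $H=H_*=\frac12$. The H\"older exponent does limit approximations that are constant on grid cells, when the error is measured uniformly in $(t,x)$. It does not limit the accuracy at a prescribed point.

The closest earlier lower bound is that of Davie and Gaines \cite{DG}. For space-time white noise, they showed that other linear functionals of the noise cannot improve the order of the lattice scheme; this corresponds to $\beta=\frac16$. The obstruction is of the same nature as the L\'evy area in \cite{CC}. For additive noise, suitable functionals do raise the order \cite{DG,JK}. Lower bounds for algorithms that sample the Fourier modes of the noise in time are given in \cite{MR}. To our knowledge, neither a polynomial cost bound nor a lower bound over all algorithms was known for $H>\frac12$.

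Several of our tools are classical. The imaginary noise is the inversion formula for the Segal-Bargmann or Hermite transform \cite{Jan,HOUZ}; complex noise is used in the same spirit to remove memory from open quantum systems \cite{SG}. The factor $e^{Z(g_n)}$ is akin to the exponential change of variables in \cite{HL}. The sampling uses the multilevel Monte Carlo method \cite{Gil,Hei}.

\subsection{Prospects for future work}

For $2H+H_*>2$, we do not close the gap between $\varepsilon^{-1/\beta}$ and $\varepsilon^{-2}$. Closing it from above would require a higher-order scheme and a quadrature for $W'$ that beats Monte Carlo. We also do not know whether the logarithms are necessary, and we have not tracked the growth of the constants in $t$.

Rough noise and higher dimensions are natural next cases. The exponent $\beta$ vanishes on the line $2H+H_*=\frac54$, which is the solvability threshold studied in \cite{LHW}. This suggests that the formula for the complexity persists down to that line.

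\subsection{Organisation of the paper}

Section \ref{sec_pre} collects the preliminaries. Section \ref{sec_flat} proves Theorem \ref{thm_rate} and Theorem \ref{thm_main}(ii) for the flat initial condition. Section \ref{sec_delta} does the same for the delta initial condition. Section \ref{sec_lower} proves Theorem \ref{thm_main}(i).

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

We put
\begin{gather*}
a=2-2H,\qquad a_*=2-2H_*,\qquad \kappa=2-a-\tfrac12a_*=2H+H_*-1,\\
b=(6\beta)\wedge3,\qquad \sigma=(2a-1)_+,\qquad \varrho=2-\tfrac12b=\tfrac12\vee\big(\sigma+a_*-\tfrac12\big).
\end{gather*}
Note that $a,a_*\in(0,1]$ and $6\beta=4\kappa-1$. We write $r=\sqrt h$ and $\widehat F(\xi)=\int e^{\ii\xi y}F(y)dy$. The symbols $\bE$ and $\|\cdot\|_2$ refer to all the noises involved. Primes on paths and on their functionals indicate independent copies.

The constants in $\lesssim$ depend only on $H,H_*,t,x$. All estimates below hold when the noise is multiplied by a fixed constant, and we use this without comment.

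\subsection{Complex noise and Wick exponentials}\label{ss_complex}

Up to a constant factor, the inner product of $\kH=\cH\otimes\cH_*$ is
\[
\langle f,g\rangle=\int\gamma(s-s')\gamma_*(y-y')f(s,y)g(s',y')\,ds\,ds'\,dy\,dy'.
\]
Here $\gamma(s)=|s|^{-a}$ and $\gamma_*(y)=|y|^{-a_*}$, and either kernel is read as $\delta$ when its exponent is $1$. The spectral density is a multiple of $|\tau|^{a-1}|\xi|^{a_*-1}$. We shall use that the kernels are nonnegative, that $\sup(p_v*\gamma_*)\lesssim v^{-a_*/2}$, and that $\gamma*\1_{[0,1]}$ is bounded on $[0,1]$.

Extend $Z$ linearly, and $\langle\cdot,\cdot\rangle$ bilinearly, to complex test functions. Then $\bE[Z(f)Z(g)]=0$, and
\begin{align}\label{eq_iso}
\bE\big[e^{Z(f)}\overline{e^{Z(g)}}\big]=e^{2\langle f,\bar g\rangle},\qquad \bE\big[e^{Z(f)}\big|W\big]=\cE(f)\quad\text{for real }f.
\end{align}

\begin{remark}
Identity \eqref{eq_iso} holds for any Gaussian noise in any dimension. Hence any approximation $\bE^S[\cE(\sum_j\phi_j^{S_j})]$ built on a finite Markov chain $S$, including those of \cite{XZ}, is the mean over $W'$ of a product of transfer matrices. The mean square of this product is the second moment of the same approximation for the noise $\sqrt2W$.
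\end{remark}

Let $Z^1,\dots,Z^k$ be independent copies of $Z$. Call $F(Z^1,\dots,Z^k)$ \emph{holomorphic} if it is a finite sum of terms
\[
\int Z^{l_1}(g_1^\omega)\cdots Z^{l_q}(g_q^\omega)\exp\Big(\sum_lZ^l(f_l^\omega)\Big)\nu(d\omega),
\]
where $\nu$ is a finite complex measure and the $f_l^\omega,g_i^\omega$ are bounded in $\kH$. The next lemma is a form of the H\"older inequality for Wick products (cf.\ \cite{DLS}).

\begin{lemma}[Decoupling]\label{lmm_dec}
If $F$ is holomorphic, then $\|F(Z,\dots,Z)\|_2\le\|F(\sqrt kZ^1,\dots,\sqrt kZ^k)\|_2$.
\end{lemma}

\begin{proof}
Realise $Z$ as $k^{-1/2}\sum_lZ^l$. The noises $N^l=\sqrt kZ^l-Z$ are jointly independent of $Z$, and $\bE[N^l(f)N^{l'}(g)]=0$ for all $l,l',f,g$. Therefore $\bE\exp(\sum_lN^l(f_l))=1$, and
\[
\bE\Big[\exp\sum_l\sqrt kZ^l(f_l)\Big|Z\Big]=\exp\sum_lZ(f_l).
\]
Differentiating in the $f_l$'s and integrating against $\nu$ gives $\bE[F(\sqrt kZ^1,\dots,\sqrt kZ^k)|Z]=F(Z,\dots,Z)$. Now apply Jensen's inequality.
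\end{proof}

\subsection{Results on \eqref{pam}}

We need only the following known result, stated in the variables of Subsection \ref{ss_main}.

\begin{theorem}[{\cite{BC,HHNT}; see also \cite[Theorem 2.1]{XZ}}]
For both initial conditions, \eqref{pam} has a unique square integrable solution. It is given by $u=\sum_{q\ge0}I_q(F_q)/q!$, where $I_q$ is the multiple Wiener-It\^o integral, $F_0=\sE[1]$, and $F_q(s_1,y_1,\dots,s_q,y_q)$ is the density of $(B_{s_1},\dots,B_{s_q})$ under $\sE$, for $s_i\in[0,1]$.
\end{theorem}

For $\varphi\in C_c^\infty(\bR^2)$, the function $V_\varphi=(\gamma\otimes\gamma_*)*\varphi$ is bounded and uniformly continuous. The chaos expansion gives
\begin{align}\label{eq_S}
\bE[u\,\cE(\varphi)]=\sE\exp\int_0^1V_\varphi(s,B_s)ds,
\end{align}
and these identities determine $u$.

\subsection{Technical lemmas}

Let $t_j=jh/2$. Call a family of kernels \emph{admissible} if it has the form
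\[
\psi_j^y=c_j\1_{J_j}\otimes p_{h_j}(\cdot-y),\qquad 0<t_j<1,
\]
where $c_j\in[0,1]$, $h_j\in\{h,4h\}$, and $J_j$ is the interval of length $h_j$ centred at $t_j$, contained in $[0,1]$ whenever $c_j\ne0$. No midpoint of level $n$ is a midpoint of level $n-1$. Hence both $Y_n$ and $\theta Y_n+(1-\theta)Y_{n-1}$, with $\theta\in[0,1]$, are of the form $\sum_j\psi_j^{B_{t_j}}$ for an admissible family.

\begin{lemma}\label{lmm_exp}
Let $B$ and $B'$ be independent copies of a Brownian motion, or of a Brownian bridge pinned at time $1$, started at any time $s_0$. For an admissible family with $c_j=0$ whenever $t_j<s_0$, put
\[
K=\Big\langle\sum_j\psi_j^{B_{t_j}},\sum_j\psi_j^{B'_{t_j}}\Big\rangle\ge0 .
\]
Then $e^{\lambda K}$ has mean at most $C_\lambda$ for every $\lambda>0$, uniformly in $h$, the family, $s_0$ and the endpoints.
\end{lemma}

\begin{proof}
We follow Khasminskii's argument. Fix $B'$, and write $K=\sum_jk_j$, where $k_j=\langle\psi_j^{B_{t_j}},\sum_i\psi_i^{B'_{t_i}}\rangle$. Let $\cF_s$ be the filtration of $B$. For $i\le j$, given $\cF_{t_i}$, the variable $B_{t_j}$ is Gaussian with variance at least $\frac12[(t_j-t_i)\wedge(1-t_j)]$. The intervals $J_i$ have bounded overlap. Hence the conditional mean of $k_j$ given $\cF_{t_i}$ is at most
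\[
Ch\big[(h+t_j-t_i)^{-a_*/2}+(h+1-t_j)^{-a_*/2}\big].
\]
Consider a time block of length $\eta\ge h$. For each $t_i$ in it, the sum of these bounds over the $t_j\ge t_i$ in the block is at most $C\eta^{1/2}$. Expand the $q$-th power of the block sum over ordered indices and condition successively. Its $q$-th moment, given the past, is then at most $q!(C\eta^{1/2})^q$. Choose $\eta$ with $\lambda C\eta^{1/2}\le\frac12$. Each block contributes a factor of at most $2$ to the mean of $e^{\lambda K}$. Finally, if $h>\eta$, then $K\lesssim h^{-1/2}$ is bounded.
\end{proof}

The mean of $\langle Y_n,Y_n'\rangle$ under $\bE^B$ is $\|\bE^BY_n\|_\kH^2$, so Lemma \ref{lmm_exp} bounds this norm. Also $\1_{[0,1)}(s)p_s(z)$ belongs to $\kH$. By positivity of the kernels, these bounds persist after restriction to a time interval. In both cases we obtain
\begin{align}\label{eq_gn}
\sup_n\|g_n\|_\kH<\infty .
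\end{align}

\section{\eqref{pam} with flat initial condition}\label{sec_flat}

Subsection \ref{ss_strong} estimates the difference between consecutive levels. Subsection \ref{ss_alg} turns this estimate into an algorithm. The lemmas are stated so that they also serve in Section \ref{sec_delta}.

\subsection{The strong error}\label{ss_strong}

\begin{proposition}\label{prop_flat}
In the flat case, $\|\cU_n-\cU_{n-1}\|_2^2\lesssim n^42^{-bn}$ for all $n\ge2$.
\end{proposition}

Fix $n\ge2$, $\theta\in[0,1]$ and $T\in\{\frac12,1\}$. The flat case uses $T=1$. Put
\[
Y^\theta=\theta Y_n+(1-\theta)Y_{n-1}=\sum_j\psi_j^{B_{t_j}},\qquad V_j(y)=Z(\psi_j^y),\qquad \dot Y=\1_{[0,T)}(Y_n-Y_{n-1}).
\]
Define the forward density $\rho_s$ by
\[
\rho_s(y)dy=\bE^B\Big[\exp\Big(\sum_{t_j\le s}V_j(B_{t_j})\Big);B_s\in dy\Big].
\]
For $v\in[0,T)$, let $m(v)$ and $m'(v)$ be the midpoints of the cells of levels $n$ and $n-1$ that contain $v$. Put $X_s(y)=Z(\partial_y\Phi_s^y)$, where
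\[
\Phi_s^y(v,z)=\1_{[0,T)}(v)\big[\1_{\{m(v)>s\}}p_{m(v)-s+h}(z-y)-\1_{\{m'(v)>s\}}p_{m'(v)-s+4h}(z-y)\big].
\]
The function $\Phi_s^y$ is the conditional mean, given $B_s=y$, of the part of $\dot Y$ produced after time $s$. By It\^o's formula,
\begin{align}\label{eq_ito}
Z(\dot Y-\bE^B\dot Y)=\int_0^TX_s(B_s)dB_s.
\end{align}
The fields $V_j$ and $X_s$ are smooth in $y$, and they and their derivatives grow at most logarithmically. This justifies the uses of It\^o's formula in this paper. Finally, let $w(\xi)=|\xi|^{1+a_*}e^{-h\xi^2/4}$.

The proposition rests on three lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{lmm_X}
Let $F_s(y)$ be a random field independent of $X$, with $\int_0^T\!\int\|F_s(y)\|_2\,dy\,ds<\infty$. Then
\[
\bE\Big|\int_0^T\!\!\int X_sF_s\,dy\,ds\Big|^2\lesssim h^2\iint_{[0,T]^2}\frac{ds\,ds'}{(h+|s-s'|)^{a}}\int w(\xi)\Big|\bE\big[\widehat F_s(\xi)\overline{\widehat F_{s'}(\xi)}\big]\Big|d\xi .
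\]
\end{lemma}

\begin{lemma}\label{lmm_rho}
There is a function $\alpha\ge0$ on $(0,1)$, nonincreasing on each $(t_i,t_{i+1})$, with $\int_0^1\alpha\lesssim1$ and the following property. Let $v\in(0,1]$. Let $D$ be a $C^1$ random field independent of $\rho$, with $\|D(y)\|_2\le A$ and $\|\partial_yD(y)\|_2\le Av^{-1/2}$ for all $y$. Then, for almost every $s$,
\[
\int w(\xi)\,\bE\big|\widehat{\rho_sD}(\xi)\big|^2d\xi\lesssim nA^2\alpha(s)\big[h^{-1/2}+(h+v)^{-(1+a_*)/2}\big].
\]
\end{lemma}

\begin{lemma}\label{lmm_tri}
Let $\rho$, $X$ and $(V_j)$ be built from three independent copies of $Z$. Let $(Q_j)$ be continuous random fields independent of them, with $\sup_{j,y}\|Q_j(y)\|_2\lesssim1$. Then
\[
\bE\Big|\int_0^T\!\!\int\rho_sX_s\sum_{t_j>s}(\partial_yp_{t_j-s})*(V_jQ_j)\,dy\,ds\Big|^2\lesssim n^4h^{b/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_flat}]
Let $g^\theta=\theta g_n+(1-\theta)g_{n-1}$. Since $g_n-g_{n-1}=-\bE^B\dot Y$, differentiation in $\theta$ gives
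\begin{align}\label{eq_interp}
\cU_n-\cU_{n-1}=\int_0^1e^{Z(g^\theta)}\Theta_\theta\,d\theta,\qquad \Theta_\theta=\sE\big[Z(\dot Y-\bE^B\dot Y)\,e^{Z(Y^\theta)}\big].
\end{align}
By Lemma \ref{lmm_dec} and \eqref{eq_gn}, it suffices to show that $\|\Theta_\theta\|_2^2\lesssim n^4h^{b/2}$.

Let $U_s(y)$ be the mean of $\exp\sum_{t_j>s}V_j(B_{t_j})$ given $B_s=y$. The process
\[
\exp\Big(\sum_{t_j\le s}V_j(B_{t_j})\Big)U_s(B_s)
\]
is a continuous martingale. Its covariation with \eqref{eq_ito} yields
\begin{align}\label{eq_theta}
\Theta_\theta=\int_0^T\!\!\int\rho_s\,X_s\,\partial_yU_s\,dy\,ds.
\end{align}
Telescoping the product of the factors $e^{V_j}$ gives
\[
U_s=1+\sum_{t_j>s}p_{t_j-s}*(V_jQ_j),\qquad Q_j=U_{t_j}\int_0^1e^{cV_j}dc.
\]
By \eqref{eq_iso} and Lemma \ref{lmm_exp}, $\|Q_j(y)\|_2\lesssim1$. Insert this expansion in \eqref{eq_theta}. Lemma \ref{lmm_dec} allows us to give $\rho$, $X$, $(V_j)$ and $(Q_j)$ four independent noises. Lemma \ref{lmm_tri} then completes the proof.
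\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate} in the flat case]
By Proposition \ref{prop_flat} and Jensen's inequality, $u_n$ converges in $L^2$. Its distance to the limit is at most $Cn^22^{-bn/2}=Cn^2h^{b/4}$, and $b/4=(2H+H_*-\frac54)\wedge\frac34$.

If $V$ is bounded and uniformly continuous, then
\begin{align}\label{eq_weak}
\int g_nV\to0,\qquad \int Y_nV\to\int_0^1V(s,B_s)ds,
\end{align}
and the second convergence is bounded. Hence $\bE[u_n\cE(\varphi)]=\sE\exp\int(g_n+Y_n)V_\varphi$ tends to the right side of \eqref{eq_S}. So the limit is $u$, and in particular $u\ge0$. By hypercontractivity \cite[Chapter 5]{Jan}, $\|u_n-u\|_p$ is at most the $L^2$ norm of the same difference for the noise $\sqrt{p-1}\,W$.
\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma \ref{lmm_X}]
The field $X$ is stationary in space, and
\[
\bE\big[X_s(y)\overline{X_{s'}(y')}\big]=C\int e^{\ii\xi(y-y')}|\xi|^{1+a_*}\langle\varphi_{s,\xi},\varphi_{s',\xi}\rangle_\cH\,d\xi,
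\]
where
\[
\varphi_{s,\xi}(v)=\1_{[0,T)}(v)\big[\1_{\{m(v)>s\}}e^{-(m(v)-s+h)\xi^2/2}-\1_{\{m'(v)>s\}}e^{-(m'(v)-s+4h)\xi^2/2}\big].
\]
This vanishes for $v<s-2h$. For $|v-s|\le2h$, its modulus is at most $e^{-h\xi^2/2}$. For $v>s+2h$, both indicators equal $1$, and the mean value theorem gives the bound $3h\xi^2e^{-h\xi^2/4}e^{-(v-s)\xi^2/2}$. Thus
\[
|\varphi_{s,\xi}(v)|\lesssim he^{-h\xi^2/8}k(v-s),\qquad k(v)=h^{-1}\1_{\{|v|\le2h\}}+\xi^2e^{-h\xi^2/8}e^{-|v|\xi^2/2}.
\]
The function $k$ is even and nonincreasing in $|v|$, with $\int k\lesssim1$ and $k\lesssim h^{-1}$. The same is true of $k*k$, so $k*k(v)\lesssim(h+|v|)^{-1}$. It follows that $\gamma*k*k(v)\lesssim(h+|v|)^{-a}$. For $a=1$ this is immediate. For $a<1$, split the convolution according to whether the argument of $\gamma$ exceeds $\frac12(h+|v|)$ in modulus. We conclude that
\[
|\xi|^{1+a_*}|\langle\varphi_{s,\xi},\varphi_{s',\xi}\rangle_\cH|\lesssim h^2(h+|s-s'|)^{-a}w(\xi).
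\]
The lemma follows by independence and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_rho}]
We first show that
\begin{align}\label{eq_rhohat}
\int_0^1\bE|\widehat\rho_s(\xi)|^2ds\lesssim(1+\xi^2)^{-1}.
\end{align}
Let $e_j(s)=\1_{\{t_j\le s\}}e^{-(s-t_j)\xi^2/2}$. By telescoping,
\[
\widehat\rho_s(\xi)=e^{-s\xi^2/2}+\sum_je_j(s)\int_0^1\bE^B\Big[e^{\ii\xi B_{t_j}}V_j(B_{t_j})\exp\Big(cV_j(B_{t_j})+\sum_{i<j}V_i(B_{t_i})\Big)\Big]dc.
\]
Decouple the prefactor $V_j$ from the exponential. By \eqref{eq_iso}, the second moment of the sum is at most
\[
C\sum_{j,j'}e_j(s)e_{j'}(s)\,\bE^{B,B'}\Big[\big\langle\psi_j^{B_{t_j}},\psi_{j'}^{B'_{t_{j'}}}\big\rangle e^{CK}\Big],
\]
with $K$ as in Lemma \ref{lmm_exp}. We have $\int_0^1e_je_{j'}ds\le1\wedge\xi^{-2}$, and the inner products add up to $K$. As $\bE^{B,B'}[Ke^{CK}]\lesssim1$, this proves \eqref{eq_rhohat}.

Write $\nabla_zF=F(\cdot+z)-F$ and $\pi(dz)=\1_{\{|z|\ge r\}}|z|^{-2-a_*}dz$. Put
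\[
\alpha_0(s)=\bE\|\rho_s\|_{L^2(\bR)}^2,\qquad \alpha_1(s)=\int\bE\|\nabla_z\rho_s\|_{L^2(\bR)}^2\,\pi(dz),\qquad \alpha=\alpha_0+h^{1/2}\alpha_1.
\]
Between the times $t_i$, the density $\rho_s$ follows the heat flow, so these functions are nonincreasing there. By \eqref{eq_rhohat} and Plancherel's theorem, $\int_0^1\alpha_0\lesssim1$ and $\int_0^1\bE\|\nabla_z\rho_s\|_{L^2(\bR)}^2ds\lesssim|z|$. Hence $\int_0^1\alpha_1\lesssim r^{-a_*}\le h^{-1/2}$, and $\int_0^1\alpha\lesssim1$.

Next, $w(\xi)\lesssim\int|e^{\ii\xi z}-1|^2\pi(dz)$. To see this, keep only $z\in[1/|\xi|,2/|\xi|]$ if $|\xi|\le1/r$, and only $z\in[r,2r]$ otherwise. By Plancherel's theorem and independence,
\[
\int w\,\bE|\widehat{\rho_sD}|^2d\xi\lesssim\int\bE\|\nabla_z(\rho_sD)\|_{L^2(\bR)}^2\,\pi(dz)\lesssim A^2\alpha_1(s)+A^2\alpha_0(s)\int\Big(1\wedge\frac{z^2}v\Big)\pi(dz).
\]
The last integral is at most $Cn(h+v)^{-(1+a_*)/2}$.
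\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_tri}]
Let $V_j^\circ$ be the convolution of $p_{h_j}$ with a complex noise in space only, which has covariance a multiple of $\gamma_*$ and is independent of everything else. With a suitable choice of that multiple,
\[
\bE\big[V_j(y)\overline{V_{j'}(y')}\big]=G_{jj'}\,\bE\big[V^\circ_j(y)\overline{V^\circ_{j'}(y')}\big],
\]
where
\[
0\le G_{jj'}=c_jc_{j'}\langle\1_{J_j},\1_{J_{j'}}\rangle_\cH\lesssim h^2(h+|t_j-t_{j'}|)^{-a}.
\]
For $v=t_j-s>0$, put
\[
D_{s,j}=(\partial_yp_v)*(V_j^\circ Q_j),\qquad \Lambda(s,j)^2=\int w\,\bE|\widehat{\rho_sD_{s,j}}|^2d\xi .
\]
Let $\mathcal I$ be the second moment to be estimated. Lemma \ref{lmm_X} and the Cauchy-Schwarz inequality give
\begin{align}\label{eq_I}
\mathcal I\lesssim h^4\iint\sum_{t_j>s}\sum_{t_{j'}>s'}\frac{\Lambda(s,j)\Lambda(s',j')}{(h+|s-s'|)^a(h+|t_j-t_{j'}|)^a}\,ds\,ds'.
\end{align}

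For $l=1,2$ we have $|\partial_y^lp_v|\lesssim v^{-l/2}p_{2v}$. So $D_{s,j}$ satisfies the hypothesis of Lemma \ref{lmm_rho} with $A^2=Cv^{-1}(h+v)^{-a_*/2}$. Therefore
\begin{align*}
\Lambda(s,j)^2&\lesssim n\alpha(s)v^{-1}\big[h^{-1/2}(h+v)^{-a_*/2}+(h+v)^{-1/2-a_*}\big]\\
&\lesssim n\alpha(s)\,h^{-\varrho}\,v^{-1}(h+v)^{\sigma-1}.
\end{align*}
The second step uses $h\le h+v\le2$ and $\varrho=\frac12\vee(\sigma+a_*-\frac12)$.

Let $\alpha^{(i)}$ be the average of $\alpha$ over $(t_i,t_{i+1})$, and let $q=1-\sigma/2\in[\frac12,1]$. For $i<j$, on this interval $\alpha$ is nonincreasing in $s$, while $v^{-1}(h+v)^{\sigma-1}$ is nondecreasing in $s$. Chebyshev's integral inequality gives
\[
\int_{t_i}^{t_{i+1}}\Lambda(s,j)ds\lesssim\big(n\alpha^{(i)}\big)^{1/2}h^{1-\varrho/2}(t_j-t_i)^{-q}.
\]
Insert this in \eqref{eq_I}, and put $v=t_j-t_i$ and $v'=t_{j'}-t_{i'}$. Use $2(\alpha^{(i)}\alpha^{(i')})^{1/2}\le\alpha^{(i)}+\alpha^{(i')}$ and symmetry. The sum over $i'$ is then controlled by
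\[
h\sum_{i'}(h+|t_i-t_{i'}|)^{-a}(h+|t_i-t_{i'}+v-v'|)^{-a}\lesssim n(h+|v-v'|)^{-\sigma}.
\]
Since $h\sum_i\alpha^{(i)}\lesssim1$, we obtain
\[
\mathcal I\lesssim n^2h^{2-\varrho}\cdot h^2\sum_{v,v'}(vv')^{-q}(h+|v-v'|)^{-\sigma},
\]
where $v$ and $v'$ range over $\frac h2\bZ\cap(0,1]$. Splitting at $v'=v/2$ shows that
\[
h\sum_{v'\le v}(v')^{-q}(h+v-v')^{-\sigma}\lesssim nv^{1-q-\sigma}.
\]
As $1-2q-\sigma=-1$, the remaining sum over $v$ contributes one more factor $n$. Hence $\mathcal I\lesssim n^4h^{2-\varrho}=n^4h^{b/2}$.
\end{proof}

\subsection{The algorithm}\label{ss_alg}

The construction in this subsection applies to both initial conditions. Fix a finest level $L\ge2$. For $1\le n\le L$, put
\[
m=4^n,\qquad \ell=r/L,\qquad \mathbb G_n=\ell\bZ\cap[-L,L],\qquad \tilde\phi_{n,j}^y(s,z)=\phi_{n,j}^y(s,z)\1_{\{|z-y|\le Lr\}}.
\]
Let $\upsilon\equiv1$ in the flat case, and $\upsilon(y)=p_{h/2}(x_0-y)$ in the delta case. For $y\in\mathbb G_n$, compute
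\begin{align*}
P_{m-1}(y)&=e^{Z(\tilde\phi^y_{n,m-1})}\upsilon(y),\\
P_j(y)&=e^{Z(\tilde\phi^y_{n,j})}\sum_{y'\in\mathbb G_n,\ |y'-y|\le Lr}\ell\,p_h(y'-y)P_{j+1}(y'),\qquad j=m-2,\dots,0.
\end{align*}
Then set
\[
\tilde\cU_n=e^{Z(g_n)}\sum_{y\in\mathbb G_n}\ell\,p_{h/2}(y)P_0(y),\qquad \tilde\cU_0=0.
\]
This involves $O(L^28^n)$ values of the noise and $O(L^48^n)$ operations.

\begin{lemma}\label{lmm_quad}
For $1\le n\le L$, we have $\|\tilde\cU_n-\cU_n\|_2\lesssim4^{-L}$.
\end{lemma}

\begin{lemma}\label{lmm_sample}
The values of $W'$ that enter $\tilde\cU_n-\tilde\cU_{n-1}$ can be sampled exactly, at cost $O(L^38^n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii) in the flat case]
Measure the $O(L^28^L)$ values of $W$ that enter $\tilde\cU_1,\dots,\tilde\cU_L$. Let $M_n=8^{L-n}$. With independent copies $W'_{n,k}$ of $W'$, compute
\[
S=\sum_{n=1}^L\frac1{M_n}\sum_{k=1}^{M_n}(\tilde\cU_n-\tilde\cU_{n-1})(W+\ii W'_{n,k}),\qquad \hat u=(\operatorname{Re}S)\vee8^{-L}.
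\]
By Lemma \ref{lmm_sample}, the cost is at most $C_0L^58^L$.

Given $W$, the terms of $S$ are independent, and $\bE[S|W]=\bE[\tilde\cU_L|W]$. Lemma \ref{lmm_quad} and Theorem \ref{thm_rate} give $\|\bE[S|W]-u\|_2^2\lesssim L^42^{-bL}$. Since $b\le3$, Proposition \ref{prop_flat} and Lemma \ref{lmm_quad} give
\[
\|S-\bE[S|W]\|_2^2\lesssim\sum_{n=1}^L8^{n-L}n^42^{-bn}\le L^52^{-bL}.
\]
As $u\ge0$, we have $|\hat u-u|\le|S-u|+8^{-L}$. Hence $\|\hat u-u\|_2\lesssim L^{5/2}8^{-bL/6}$. Take the largest $L$ with $C_0L^58^L\le N$, and note that $b/6=\beta\wedge\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_quad}]
By Lemma \ref{lmm_dec} and \eqref{eq_gn}, we may omit the factor $e^{Z(g_n)}$. For $\bfy\in\bR^m$, put
\[
\mathsf p(\bfy)=p_{h/2}(y_0)\prod_{j=1}^{m-1}p_h(y_j-y_{j-1})\cdot\upsilon(y_{m-1}),\qquad Y(\bfy)=\sum_j\phi_{n,j}^{y_j}.
\]
Then $\sE e^{Z(Y_n)}=\int\mathsf p\,e^{Z(Y)}d\bfy$. Let $\mu$ be the measure on $(\ell\bZ)^m$ with weights $\ell^m\mathsf p(\bfy)$.

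\emph{Quadrature.} We use the usual contour argument for the trapezoidal rule (cf.\ \cite{TW}). The integrand is an entire function of $\bfy$ with values in $L^2(\Omega)$, and it has Gaussian decay in every tube around $\bR^m$. By Poisson summation,
\[
\int e^{Z(Y)}d\mu-\sE e^{Z(Y_n)}=\sum_{\bfk\in\bZ^m\setminus\{0\}}\int e^{2\pi\ii\bfk\cdot\bfy/\ell}\,\mathsf p\,e^{Z(Y)}d\bfy.
\]
In the term $\bfk$, shift each $y_j$ by $\ii r\operatorname{sgn}k_j$. Recall that $|p_v(y+\ii z)|=e^{z^2/2v}p_v(y)$. So each shifted variable multiplies $|\mathsf p|$ by at most $e^2$, and each kernel $|\phi_{n,j}^{y_j}|$ is multiplied by at most $e^{1/2}$. By \eqref{eq_iso} and Lemma \ref{lmm_exp}, the term $\bfk$ has norm at most
\[
e^{-(2\pi L-2)\sum_j|k_j|}\big(\sE\sE'e^{2e\langle Y_n,Y_n'\rangle}\big)^{1/2}\lesssim e^{-(2\pi L-2)\sum_j|k_j|}.
\]
As $m\le4^L$, the sum over $\bfk\neq0$ is at most $C4^Le^{-2\pi L}\lesssim4^{-L}$. Applying this to the noise $\sqrt2Z$, and using \eqref{eq_iso}, also gives
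\begin{align}\label{eq_latt}
\iint e^{4\langle Y,Y'\rangle}d\mu\,d\mu'\lesssim1.
\end{align}

\emph{Truncation of the paths.} Let $E$ be the set where $|y_j|>L$ or $|y_j-y_{j-1}|>Lr$ for some $j$. For $v\in\{h/2,h\}$ and $c\in\bR$, Poisson summation shows that
\[
\ell\sum_{y\in\ell\bZ}p_v(y)e^{cy}\le e^{vc^2/2}\big(1+3e^{-\pi^2L^2}\big).
\]
Chernoff's bound and $\upsilon\le h^{-1/2}$ then give $\mu(E)\lesssim8^Le^{-L^2/2}$. By \eqref{eq_iso}, \eqref{eq_latt} and the Cauchy-Schwarz inequality,
\[
\Big\|\int_Ee^{Z(Y)}d\mu\Big\|_2^2\lesssim\mu(E).
\]

\emph{Truncation of the kernels.} Let $\tilde Y=\sum_j\tilde\phi_{n,j}^{y_j}$. Then $0\le\tilde Y\le Y$, the integral of $Y-\tilde Y$ is at most $2e^{-L^2/2}$, and $(\gamma\otimes\gamma_*)*Y\lesssim h^{-1/2}$ on $[0,1]\times\bR$. Expanding the square and using $\langle\tilde Y,\tilde Y'\rangle\le\langle\tilde Y,Y'\rangle$, we get
\[
\Big\|\int_{E^c}\big(e^{Z(Y)}-e^{Z(\tilde Y)}\big)d\mu\Big\|_2^2\le\iint2\langle Y,Y'-\tilde Y'\rangle e^{2\langle Y,Y'\rangle}d\mu\,d\mu'\lesssim2^Le^{-L^2/2}.
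\]
The recursion computes exactly $\int_{E^c}e^{Z(\tilde Y)}d\mu$. Since $8^Le^{-L^2/2}\lesssim16^{-L}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_sample}]
We use circulant embedding (cf.\ \cite{DN}). Let $n\ge2$; for $n=1$ there is only one level. Let $k_0$ and $k_1$ be the truncated spatial kernels of levels $n$ and $n-1$. Consider the array
\[
W'\big(\1_{I_j}\otimes k_i(\cdot-y)\big),\qquad 0\le j<4^n,\quad y\in\mathbb G_n,\quad i\in\{0,1\}.
\]
The grid values of level $n-1$ are sums of four of its entries. All the test functions are supported in $[0,1]\times[-2L,2L]$. So the covariance of the array does not change if we replace $\gamma$ and $\gamma_*$ by the periodic extensions of their restrictions to $[-1,1]$ and $[-4L,4L]$.

These extensions are positive definite. This is clear for $\delta$. A nonnegative, convex, nonincreasing function on $(0,\Lambda]$ is a positive mixture of a constant and of the functions $(c-x)_+$ with $c\le\Lambda$, and all of these have nonnegative cosine coefficients on $(0,\Lambda)$.

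Hence the array has the law of part of a stationary $\bR^2$-valued Gaussian field on a finite abelian group of size $16L^28^n$. The discrete Fourier transform reduces its covariance to $2\times2$ blocks. The fast Fourier transform therefore samples it in $O(L^38^n)$ operations.

Finally, the pair $(W'(g_n),W'(g_{n-1}))$ is the sum of a tabulated linear function of the array and an independent Gaussian vector in $\bR^2$. Sampling it costs $O(L^28^n)$.
\end{proof}

\section{\eqref{pam} with delta initial condition}\label{sec_delta}

Now the path is pinned at both ends. The correction $g_n$ treats the two ends alike, which lets us work on half of the time interval.

\begin{proposition}\label{prop_delta}
In the delta case, $\|\cU_n-\cU_{n-1}\|_2^2\lesssim n^42^{-bn}$ for all $n\ge2$.
\end{proposition}

\begin{proof}
Take $T=\frac12$ in Subsection \ref{ss_strong}. The reflection $(s,y)\mapsto(1-s,x_0-y)$ preserves the law of the noise, the law of the bridge, the cells and their midpoints, and $g_n$. Thus the $\theta$-derivative of $e^{Z(g^\theta)}\sE e^{Z(Y^\theta)}$ is a sum of two terms with the same law, one for each half of $[0,1]$. The first is $e^{Z(g^\theta)}\Theta_\theta$, with $\Theta_\theta$ as in \eqref{eq_interp}. As before, it suffices to bound $\Theta_\theta$.

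Formula \eqref{eq_theta} holds with
\[
U_s(y)=p_{1-s}(x_0-y)\,\bE^B\Big[\exp\sum_{t_j>s}V_j(B_{t_j})\Big|B_s=y,\ B_1=x_0\Big].
\]
We stop the telescoping at time $\frac34$. For $s\le\frac12$,
\[
U_s=p_{3/4-s}*U_{3/4}+\sum_{s<t_j\le3/4}p_{t_j-s}*(V_jQ_j),\qquad Q_j=U_{t_j}\int_0^1e^{cV_j}dc.
\]
Lemma \ref{lmm_exp} for bridges shows that $\|U_{3/4}(y)\|_2$ and the norms $\|Q_j(y)\|_2$, for $t_j\le\frac34$, are bounded uniformly in $y$. After decoupling, Lemma \ref{lmm_tri} bounds the contribution of the sum to $\|\Theta_\theta\|_2^2$ by $Cn^4h^{b/2}$.

For the first term, put $D_s=(\partial_yp_{3/4-s})*U_{3/4}$, and decouple $\rho$, $X$ and $D$. Since $s\le\frac12$, the field $D_s$ satisfies the hypothesis of Lemma \ref{lmm_rho} with $A\lesssim1$ and $v=1$. By Lemmas \ref{lmm_X} and \ref{lmm_rho},
\[
\bE\Big|\int_0^{1/2}\!\!\int\rho_sX_sD_s\,dy\,ds\Big|^2\lesssim nh^{3/2}\iint\frac{\sqrt{\alpha(s)\alpha(s')}}{(h+|s-s'|)^a}\,ds\,ds'\lesssim n^2h^{3/2}.
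\]
As $b\le3$, this completes the proof.
\end{proof}

In Section \ref{sec_flat}, the deduction of Theorem \ref{thm_rate} and Theorem \ref{thm_main}(ii) used the initial condition only through Proposition \ref{prop_flat}. With Proposition \ref{prop_delta} in its place, both results follow in the delta case. For both initial conditions we also have
\begin{align}\label{eq_bdd}
\sup_n\sE\sE'e^{2\langle g_n+Y_n,\,g_n+Y_n'\rangle}=\sup_n\|\cU_n\|_2^2<\infty.
\end{align}

\section{Another look from the information viewpoint}\label{sec_lower}

In this section we prove Theorem \ref{thm_main}(i), for both initial conditions at once. We exhibit many directions in which $u$ is strictly convex on average. An algorithm with few measurements leaves most of them unseen.

Let $R\ge2$ be an even integer, and fix a nonzero $\chi\in C_c^\infty((0,1)^2)$. For $R^2/4\le j<R^2/2$ and $0\le k<R$, put
\[
\chi_{jk}(s,y)=\chi(R^2s-j,Ry-k),\qquad \Psi_{jk}=\big(\partial_s+\tfrac12\partial_y^2\big)\chi_{jk}.
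\]
There are $M=R^3/4$ such pairs $(j,k)$. By It\^o's formula,
\[
\zeta_{jk}:=\int_0^1\Psi_{jk}(s,B_s)ds=-\int_0^1\partial_y\chi_{jk}(s,B_s)dB_s.
\]
We regard $\zeta=(\zeta_{jk})$ as a random vector in $\bR^M$.

\begin{lemma}\label{lmm_test}
There is a linear map $\iota\colon\bR^M\to\kH$, with $\|\iota\|\lesssim1$, such that
\[
\langle f,\iota c\rangle=R^{-\kappa}\sum_{j,k}c_{jk}\int f\Psi_{jk}.
\]
Moreover, $\sE|\zeta|^2\gtrsim R^2$ and $\sE\sE'(\zeta\cdot\zeta')^4\lesssim R^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Consider an algorithm with $N$ measurements and with $\hat u\in L^2$. For a list $\varphi=(\varphi_1,\dots,\varphi_N)$, let $E_\varphi$ be the event that the algorithm measures exactly this list. These events form a countable partition of the sample space. Both $\1_{E_\varphi}$ and $\hat u\1_{E_\varphi}$ are functions of the internal randomness and of $W(\varphi_1),\dots,W(\varphi_N)$.

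The subspace $\{c\in\bR^M\colon\iota c\perp\varphi_1,\dots,\varphi_N\}$ has codimension at most $N$. Let $\Pi_\varphi$ be the orthogonal projection onto it, and let $(c^i)$ be an orthonormal basis of it. Put
\[
\Xi_\varphi=\sum_i\big(W(\iota c^i)^2-\|\iota c^i\|_\kH^2\big),\qquad \Xi=\sum_\varphi\1_{E_\varphi}\Xi_\varphi .
\]
The variable $\Xi_\varphi$ is centred, and it is independent of the pair $(\1_{E_\varphi},\hat u\1_{E_\varphi})$. Its variance is at most $2\|\iota\|^4M$. Hence
\begin{align}\label{eq_Xi}
\bE[\hat u\,\Xi]=0,\qquad \|\Xi\|_2\lesssim R^{3/2}.
\end{align}

For deterministic $f\in\kH$, the Cameron-Martin formula and the same independence give
\[
\bE\big[\1_{E_\varphi}\cE(f)\,\Xi_\varphi\big]=\bE\big[\1_{E_\varphi}\cE(f)\big]\,|\Pi_\varphi\iota^*f|^2 .
\]
Apply this with $f=g_n+Y_n$, and integrate with $\sE$. Put $z_n=\iota^*(g_n+Y_n)$, and define the random matrix
\[
A_n=\sE\big[z_nz_n^{\mathsf T}\,\cE(g_n+Y_n)\big].
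\]
Since $I-\Pi_\varphi$ has rank at most $N$, we obtain
\[
\bE[u_n\Xi]=\sum_\varphi\bE\big[\1_{E_\varphi}\tr(\Pi_\varphi A_n)\big]\ge\bE\tr A_n-\sqrt N\,\big(\bE\|A_n\|_{\rm HS}^2\big)^{1/2}.
\]
Here $\bE\tr A_n=\sE|z_n|^2$. By the Cauchy-Schwarz inequality and \eqref{eq_bdd},
\[
\bE\|A_n\|_{\rm HS}^2=\sE\sE'\big[(z_n\cdot z_n')^2e^{\langle g_n+Y_n,\,g_n+Y_n'\rangle}\big]\lesssim\big(\sE\sE'(z_n\cdot z_n')^4\big)^{1/2}.
\]
Let $n\to\infty$. Then $u_n\to u$ in $L^2$, and $z_n\to R^{-\kappa}\zeta$ boundedly by \eqref{eq_weak}. Lemma \ref{lmm_test} gives
\[
\bE[u\,\Xi]\ge c_1R^{2-2\kappa}-C_1\sqrt N\,R^{\frac12-2\kappa}.
\]
Take the least even $R\ge2$ with $c_1R^{3/2}\ge2C_1\sqrt N$, so that $R\asymp N^{1/3}$. By \eqref{eq_Xi},
\[
\|u-\hat u\|_2\ge\frac{\bE[u\,\Xi]}{\|\Xi\|_2}\gtrsim R^{\frac12-2\kappa}\asymp N^{-(4\kappa-1)/6}=N^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_test}]
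Write $\Psi=\sum c_{jk}\Psi_{jk}$ as $\Psi(s,y)=R^2\tilde\Psi(R^2s,Ry)$. Then $\tilde\Psi$ is a combination of translates of one test function, with disjoint supports. So $\|\tilde\Psi\|_{H^1(\bR^2)}\lesssim|c|$. Let $\mathfrak F$ denote the space-time Fourier transform. The squared norm of the functional $f\mapsto\int f\Psi$ on $\kH$ is at most a constant times
\[
\int|\mathfrak F\Psi|^2|\tau|^{1-a}|\xi|^{1-a_*}d\tau\,d\xi=R^{2\kappa}\int|\mathfrak F\tilde\Psi|^2|\tau|^{1-a}|\xi|^{1-a_*}d\tau\,d\xi\lesssim R^{2\kappa}|c|^2.
\]
The Riesz representation theorem now provides $\iota$.

The vector $\zeta$ depends only on the path up to time $\frac12$. On this time interval, $\sE$ has density $1$ or $p_{1/2}(x_0-B_{1/2})$ with respect to $\bE^B$. The density is at most $1$, and it is bounded below when $B_{1/2}$ stays in a bounded set.

By It\^o's isometry, $\bE^B\zeta_{jk}^2=\int(\partial_y\chi_{jk})^2p_s(y)\,dy\,ds\gtrsim1/R$. So $\bE^B|\zeta|^2\gtrsim R^2$. With $J=[j/R^2,(j+1)/R^2]$, we also have the pathwise bound
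\begin{align}\label{eq_zeta}
|\zeta_{jk}|\lesssim R^2\int_J\1_{\{k<RB_s<k+1\}}ds .
\end{align}
It implies $|\zeta|^2\lesssim R^2$. Hence the lower bound on $\bE^B|\zeta|^2$ survives restriction to $\{|B_{1/2}|\le C\}$, for a large constant $C$. This proves $\sE|\zeta|^2\gtrsim R^2$.

For the fourth moment we may take $B$ and $B'$ to be Brownian motions. Let $\mathcal G_j$ be generated by both paths up to time $j/R^2$. The variables $\eta_j=\sum_k\zeta_{jk}\zeta'_{jk}$ are martingale differences: $\eta_j$ is $\mathcal G_{j+1}$-measurable and is centred given $\mathcal G_j$. By \eqref{eq_zeta},
\[
|\eta_j|\lesssim R^4\iint_{J^2}\1_{\{|B_s-B'_{s'}|\le1/R\}}ds\,ds'\le1 .
\]
So for $j\ge i$, the conditional mean of $\eta_j^2$ given $\mathcal G_i$ is at most $C(1+j-i)^{-1/2}$. The conditional mean of $\sum_{j\ge i}\eta_j^2$ is therefore at most $CR$. Expanding the square gives $\bE^{B,B'}(\sum_j\eta_j^2)^2\lesssim R^2$. Burkholder's inequality yields the same bound for the fourth moment of $\zeta\cdot\zeta'=\sum_j\eta_j$.
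\end{proof}

\end{document}
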